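\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Induced-saturated graphs exist for all but finitely many\\ non-trivial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$H$-induced-saturated} if it contains no induced copy of $H$ and acquires one whenever a single edge is added or deleted.
Choi recently constructed such a graph for every even cycle $H$ of length at least $8$.
We prove that finite $H$-induced-saturated graphs exist for \emph{every} sufficiently large graph $H$ that is neither complete nor edgeless, and that they exist on every sufficiently large number of vertices.
This solves a problem of Bonamy, Groenland, Johnston, Morrison, and Scott.
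We obtain the same conclusion for every cycle of length at least $4$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we say otherwise.
We write $\overline G$ for the complement of $G$ and $G[S]$ for the subgraph induced by $S$.
A graph is \emph{non-trivial} if it is neither complete nor edgeless.
To \emph{flip} a pair of vertices is to delete it if it is an edge and to add it otherwise.

A graph $G$ is \emph{$H$-induced-saturated} if $G$ has no induced copy of $H$, while flipping any pair of $G$ creates one.
The notion goes back to Martin and Smith~\cite{MS}.
Following~\cite{FHHS2}, we call $H$ \emph{normal} if an $H$-induced-saturated graph (on at least two vertices) exists.
Complete and edgeless graphs on at least three vertices are not normal, and neither is the path $P_4$~\cite{MS}.
No other non-trivial example is known.

Normality has so far been established one family at a time.
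All paths on at least five vertices are normal, by work of R\"aty~\cite{Raty}, Cho, Choi, and Park~\cite{CCP}, Dvo\v r\'ak~\cite{Dvorak}, and Bonamy et al.\ (see~\cite{BGJMS}).
Behrens et al.~\cite{BESYY} handled stars, matchings, $C_4$, and odd cycles of length at least $5$, and Axenovich and Csik\'os~\cite{AC} found further families.
Fan, Hajebi, Hajebi, and Spirkl~\cite{FHHS1} added $C_6$, $C_8$, and $C_{10}$.
Choi~\cite{Choi} then finished the cycles by giving, for each $q\ge3$, one $C_{2q+2}$-induced-saturated graph, which has $8q$ vertices.

For general $H$, two relaxations have been settled.
Bonamy, Groenland, Johnston, Morrison, and Scott~\cite{BGJMS} proved that every non-trivial $H$ has a countably infinite induced-saturated graph.
Liu~\cite{Liu} gave a computer-assisted proof of a conjecture from~\cite{FHHS2}: for every non-complete $H$, some finite graph with at least one edge has no induced $H$ and acquires one under every edge deletion.
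The original question remained open, and Bonamy et al.~\cite[Problem~21]{BGJMS} asked whether infinitely many non-trivial graphs fail to be normal.

We show that the answer is no.
Call $H$ \emph{strongly normal} if there is an $H$-induced-saturated graph on $n$ vertices for every sufficiently large $n$.
In the language of~\cite{MS,BESYY}, this says that the induced saturation number $\operatorname{indsat}(n,H)$ is zero for large $n$.
Note that $H$ is strongly normal if and only if $\overline H$ is.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that every non-trivial graph on at least $k_0$ vertices is strongly normal.
\end{theorem}

The example of $P_4$ shows that some lower bound on the order is needed.
Our $k_0$ is enormous, and we do not decide whether $P_4$ is the only non-trivial graph that is not normal.
For cycles we cover the whole range, which strengthens the theorem of~\cite{Choi} for every $q$.

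\begin{theorem}\label{thm:cycles}
For every $k\ge4$, the cycle $C_k$ is strongly normal.
\end{theorem}

As in~\cite{BGJMS}, we attach to each pair of vertices a copy of $H$ with one pair flipped, and we show that a well-connected part of $H$ never appears.
The new vertices form new pairs, which is why that process is infinite.
To stop it, we let vertices be words of a fixed length, and let each attached vertex record only part of the pair that it serves, together with a short certificate of that pair's adjacency.
This record fits in a word of the same length.

In Section~\ref{sec:properties}, we define a graph $G$ in which every flip creates an induced $H$.
In Section~\ref{sec:free}, we show for two classes of graphs $H$ that $G$ can be made to have no induced $H$.
Section~\ref{sec:second} gives a second construction, which we apply to cycles and to certain split graphs in Section~\ref{sec:applications}.
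In Section~\ref{sec:proof}, we show that these cases cover every large non-trivial graph up to complementation.

\section{The graph $G$ and its properties}\label{sec:properties}

Both constructions use the following result of Anbalagan et al., who derived it from a theorem of Haight~\cite{Haight}.
We have reversed the arcs in their statement.

\begin{lemma}[{\cite[Section~4]{AHLNVW}}]\label{lem:digraph}
For every $g$, there is a finite digraph $D$ with no directed cycle of length at most $g$ (in particular, no loop) in which any two vertices, possibly equal, have a common out-neighbor.
\end{lemma}

We call the vertices of $D$ \emph{colors} and write $\gamma\to\gamma'$ for an arc.
In this section and the next, $g=3$.

Let $H$ be non-trivial.
Obtain $H_0$ from $H$ by deleting an edge, and $H_1$ from $H$ by adding an edge.
In each $H_\kappa$, the two vertices of the flipped pair are the \emph{terminals}, named $a$ and $b$, and the other vertices are the \emph{positions}.
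The letter $\sigma$ always denotes an element of $\{a,b\}$.

Fix a prime $p$, and let $\Sigma=\mathbb F_p^L$ with $L$ large.
A \emph{form} on $\Sigma^m$ is a map $x\mapsto\sum_j c_jx_j\in\Sigma$ with all $c_j\in\mathbb F_p$.
A \emph{system} between two tuples $x$ and $y$ is a list of equations $\lambda(x)=\mu(y)$, where $\lambda$ and $\mu$ are forms.
A \emph{word} is an element of $\Sigma^{24}$.

A \emph{scheme} for $H_\kappa$ gives each position $i$ a set $\Phi_i\subseteq\Sigma^{17}$ of allowed \emph{values}.
The values of a terminal are the pairs $(x,q)\in\Sigma^{24}\times\Sigma^{12}$.
The scheme also gives each edge of $H_\kappa$ other than $ab$ a system of at most six equations between the values of its ends.
We require the following.
\begin{itemize}
\item[(S)] For all words $x,y$ and all $q\in\Sigma^{12}$, the values $(x,q)$ at $a$ and $(y,q)$ at $b$ extend to values $\varphi_i\in\Phi_i$ satisfying every system.
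\end{itemize}
We will choose $H_0$, $H_1$, $p$, and the schemes (for every $L$) in Section~\ref{sec:free}.
We will also choose one of two \emph{modes}, I or II.

A \emph{family} is a tuple $f=(\gamma,\theta,\kappa,\Lambda_a,\Lambda_b)$, where $\gamma$ is a color, $\theta\in\{0,\ldots,N\}$, $\kappa\in\{0,1\}$, and each $\Lambda_\sigma$ is a list of $14$ forms on $\Sigma^{24}$.
For a word $x$, let $h^f_\sigma(x)\in\Sigma^3$ consist of $x_1$ and the values at $x$ of the first two forms of $\Lambda_\sigma$.
Let $q^f_\sigma(x)\in\Sigma^{12}$ consist of the values of the other twelve.

A \emph{type} is either a pair $(f,i)$, where $i$ is a position of $H_\kappa$, or one additional \emph{spare} type.
The type $(f,i)$ has color $\gamma$, and the spare type has an arbitrary fixed color.
The number of types is linear in $N$ and independent of $L$.
We may therefore fix $N$ and assign a set $A(\tau)\subseteq\{1,\ldots,N\}$ to each type $\tau$ so that $A(\tau)\not\subseteq A(\tau')$ whenever $\tau\ne\tau'$.
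As $L$ is large, we may identify the types with distinct elements of $\Sigma$.

A \emph{label} is a triple $(f,h_a,h_b)$, where $f$ is a family as above and $h_a,h_b\in\Sigma^3$ begin with types $\tau_a,\tau_b$ whose colors are in-neighbors of $\gamma$, such that
\begin{equation}\label{eq:tag}
\text{either }\ \theta=0\text{ and }\tau_a=\tau_b,\qquad\text{or }\ \theta\in A(\tau_a)\setminus A(\tau_b).
\end{equation}

We now define a graph $G^*$.
Its vertices are the words beginning with the spare type, and the words
\[
\bigl((f,i),\,h_a,\,h_b,\,\varphi\bigr)\in\Sigma\times\Sigma^3\times\Sigma^3\times\Sigma^{17}
\]
in which $(f,i)$ is a type, $(f,h_a,h_b)$ is a label, and $\varphi\in\Phi_i$.
Thus every vertex has a type and a color, and a non-spare vertex is specified by its label, its position $i$, and its value $\varphi$.
There are three kinds of edges.
\begin{itemize}
\item[(E1)] In mode II, any two vertices of the same type are adjacent.
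\item[(E2)] Two vertices with the same label and with positions $i,j$ are adjacent if $ij\in E(H_\kappa)$ and their values satisfy the system of $ij$.
\item[(E3)] A vertex $x$ is adjacent to $z=((f,i),h_a,h_b,\varphi)$ if, for some $\sigma$, we have $\sigma i\in E(H_\kappa)$, $h^f_\sigma(x)=h_\sigma$, and the values $(x,q^f_\sigma(x))$ and $\varphi$ satisfy the system of $\sigma i$.
We then call $x$ a \emph{$\sigma$-root}, or just a \emph{root}, of $z$.
\end{itemize}
Edges of kinds (E1) and (E2) join vertices of the same color.
If $x$ is a root of $z$, then $D$ has an arc from the color of $x$ to that of $z$.
All $\sigma$-roots of $z$ have the same type.
The vertices of one type form an independent set in mode I and a clique in mode II.

\begin{lemma}\label{lem:label}
We can assign a label $\ell(x,y)=(f,h_a,h_b)$ to each ordered pair of distinct vertices of $G^*$ so that the following hold.
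\begin{enumerate}
\item[(i)] We have $h_a=h_a^f(x)$, $h_b=h_b^f(y)$, and $q_a^f(x)=q_b^f(y)$. Also, $\kappa=1$ if and only if $xy$ is an edge.
\item[(ii)] If $x',y'\in V(G^*)$ satisfy $h_a^f(x')=h_a$ and $h_b^f(y')=h_b$, then $x'\neq y'$. If $\kappa=0$, then they are non-adjacent. If $\kappa=1$ and $q_a^f(x')=q_b^f(y')$, then they are adjacent.
\item[(iii)] Given the type of $x$ and the type of $y$, there are at most $146$ possibilities for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a common out-neighbor $\gamma$ of the two colors and a number $\theta$ satisfying~\eqref{eq:tag}, both depending only on the types of $x$ and $y$.
Since (i) dictates $\kappa$, $h_a$, and $h_b$, it remains to choose the forms.
All forms that we do not mention are zero.

Suppose $x$ and $y$ have the same type.
Let the first form of both lists be a coordinate in which $x$ and $y$ differ.
Then $x'$ and $y'$ are distinct vertices of one type, so (ii) holds.
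There are at most $24$ choices.

Suppose the types differ.
By (E2) and (E3), and because $D$ has no directed $2$-cycle, there are at most two systems, depending only on the two types, such that vertices of these types are adjacent exactly when one of the systems holds.
Each system has at most $12$ equations.
If $xy$ is an edge, take a system that holds, and use its two sides as $q_a^f$ and $q_b^f$.
Otherwise, take an equation $\lambda(x)=\mu(y)$ that fails from the $j$th system, for each $j$, and use $\lambda$ and $\mu$ as the $j$th forms of $\Lambda_a$ and $\Lambda_b$.
The same equations then fail for $x'$ and $y'$.
In both cases (ii) holds, and there are at most $2+12^2$ choices in total.
\end{proof}

If there are $T$ types, then $G^*$ has at most $T^3|\Sigma|^{21}$ non-spare vertices and exactly $|\Sigma|^{23}$ spare vertices.
Given a large $n$, let $L$ be least with $|\Sigma|^{23}\ge n$.
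Then $n>(|\Sigma|/p)^{23}\ge T^3|\Sigma|^{21}$.
Let $G$ be the subgraph of $G^*$ induced by all vertices whose label is of the form $\ell(x,y)$, together with enough spare vertices to make $|V(G)|=n$.

\begin{proposition}\label{prop:flip}
Flipping any pair of $G$ creates an induced copy of $H$.
\end{proposition}

\begin{proof}
Let $x,y$ be distinct vertices of $G$, and let $\ell(x,y)=(f,h_a,h_b)$.
Apply (S) with $q=q_a^f(x)=q_b^f(y)$, and let $z_i=((f,i),h_a,h_b,\varphi_i)$ for each position $i$.
These vertices lie in $G$.
By Lemma~\ref{lem:label}(ii), $x$ is not a $b$-root and $y$ is not an $a$-root of any $z_i$.
Hence $x$, $y$, and the $z_i$ induce $H_\kappa$ with terminals $x$ and $y$.
\end{proof}

So $H$ is strongly normal whenever our choices can be made so that $G$ has no induced $H$.

\section{The graph $G$ has no induced $H$}\label{sec:free}

\subsection*{Graphs with a seed}

A vertex set $C$ of a graph is \emph{closed} if every vertex outside $C$ has fewer than $60$ neighbors in $C$.
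The \emph{closure} of a set is the smallest closed set containing it.
It is obtained by repeatedly adding a vertex with at least $60$ neighbors in the current set.
A \emph{seed of mode I} is a clique of size $4000$, and a \emph{seed of mode II} is a set inducing $K_{2000,2000}$.

The scheme in the next lemma is modeled on the pairwise checks of verifiable secret sharing~\cite{BGW}.
The use of quadratic forms comes from the rigidity of complete bipartite frameworks~\cite{BR}.

\begin{lemma}\label{lem:blocks}
For any $H_0$, $H_1$, and mode, we can choose $p$ and the schemes so that every seed of that mode in $G$ lies in a closed set $C$ for which $G[C]$ is isomorphic to an induced subgraph of $H_0$ or $H_1$.
\end{lemma}

\begin{proof}
Give each position $i$ a column vector $w_i\in\mathbb F_p^{17}$ so that any $17$ of these vectors are linearly independent and no nonzero quadratic form vanishes on $\binom{18}2=153$ of them.
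These conditions ask that finitely many determinants, each a nonzero integer polynomial, do not vanish.
They can therefore be met for a large odd prime $p$.

Let $\Phi_i$ be the set of row vectors $\varphi\in\Sigma^{17}$ with $\varphi w_i=0$.
The system of an edge $ij$ between positions is the single equation
\begin{equation}\label{eq:pair}
\varphi_iw_j=-\varphi_jw_i.
\end{equation}
A value $(x,q)$ of a terminal defines three \emph{rows} in $\Sigma^{17}$: each has five zeros, followed respectively by the first half of $x$, the second half of $x$, and $q$.
We call these rows $\psi_1,\psi_2,\psi_5$ for the terminal $a$, and $\psi_3,\psi_4,\psi_5$ for the terminal $b$.
The system of an edge $\sigma i$ is
\begin{equation}\label{eq:root}
\psi_kw_i=-(\varphi_i)_k\qquad\text{for each of the three rows $\psi_k$ of $\sigma$.}
\end{equation}
Let $\Omega$ be a skew-symmetric $17\times17$ matrix over $\Sigma$.
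The values $\varphi_i=w_i^T\Omega$ lie in $\Phi_i$ and satisfy~\eqref{eq:pair}.
They satisfy~\eqref{eq:root} if each $\psi_k$ is the $k$th row of $\Omega$.
Since $\psi_1,\ldots,\psi_5$ begin with five zeros, they are the first five rows of some such $\Omega$, so (S) holds.

Given a label $(f,h_a,h_b)$ occurring in $G$ and a skew-symmetric $\Omega$, we define a \emph{block}.
For each position $i$, it contains the vertex $z_i$ with this label, position $i$, and value $w_i^T\Omega$.
For each $\sigma$, it also contains the vertex $x$ of $G$, if there is one, such that $h^f_\sigma(x)=h_\sigma$ and the rows defined by $(x,q^f_\sigma(x))$ at $\sigma$ are the corresponding rows of $\Omega$.
There is at most one such $x$, since the rows determine $x$.
By Lemma~\ref{lem:label}(ii), the block induces $H_\kappa$, possibly with terminals missing.

We claim that every block is closed.
Let $v$ be a vertex outside it.
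At most one $z_i$ has the type of $v$, and at most two are roots of $v$.
If $v$ has position $j$ and is joined to $17$ of the $z_i$ by (E2), then~\eqref{eq:pair} determines its value, so $v=z_j$.
If $v$ is a $\sigma$-root of $17$ of the $z_i$, then~\eqref{eq:root} determines its rows, so again $v$ is in the block.
Counting the two terminals, $v$ has at most $1+2+16+2\cdot16+2<60$ neighbors in the block.

A seed of the chosen mode consists of two sets $S,S'$ of size $2000$, with all edges between them, such that neither set contains two vertices of the same type.
Among the edges between $S$ and $S'$, at most $2000$ are of kind (E1) and at most $8000$ are of kind (E3).
Choose $U\subseteq S$ of size $153$ whose vertices each lie in at most $10$ of these edges.
As $2000-1530\ge153$, there is $U'\subseteq S'$ of size $153$ such that all edges between $U$ and $U'$ are of kind (E2).
The vertices of $U\cup U'$ have a common label, and the positions are distinct within $U$ and within $U'$.

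Let $\Omega$ be the unique matrix with $w_i^T\Omega=\varphi_i$ for $17$ chosen vertices of $U$, where $i$ and $\varphi_i$ denote position and value.
By~\eqref{eq:pair}, a vertex of $U'$ with position $j$ has value $-w_j^T\Omega^T$.
This value lies in $\Phi_j$, so $w_j^T\Omega w_j=0$.
That holds for $153$ positions $j$, so the quadratic form of $\Omega$ is zero in each coordinate of $\Sigma$.
Hence $\Omega$ is skew-symmetric and $U'$ lies in a block.
Since the block is closed, it contains $S$, and then also $S'$.
\end{proof}

\begin{proposition}\label{prop:seed}
Suppose $H$ has a seed $S$ whose closure $F$ is not a clique, and every vertex of $S$ has at least $|V(H)\setminus F|+60$ neighbors in $F$.
Then $H$ is strongly normal.
\end{proposition}

\begin{proof}
Form $H_0$ and $H_1$ by flipping pairs inside $F$, and apply Lemma~\ref{lem:blocks} with the mode of $S$.
If $G$ has an induced $H$, then the copy of $F$ lies in every closed set containing the copy of $S$.
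So there is an induced embedding $\pi$ of $H[F]$ into some $H_\kappa$.

The set $F$ is still closed in $H_\kappa$, so every vertex outside $F$ has degree less than $|V(H)\setminus F|+60$ there.
Hence $\pi(S)\subseteq F$.
Following the order in which vertices were added to the closure of $S$, we obtain $\pi(F)\subseteq F$.
Thus $H[F]$ and $H_\kappa[F]$ are isomorphic, although their numbers of edges differ.
\end{proof}

\subsection*{Graphs with a small vertex cover}

A set $R\subseteq V(H)$ is a \emph{vertex cover} if $V(H)\setminus R$ is independent.
Let $I(R)$ be the set of vertices outside $R$ that are adjacent to all of $R$.

\begin{proposition}\label{prop:cover}
Suppose $H$ has a vertex cover $R$ that is not a clique, and $|I(R)|\ge1200\,|V(H)\setminus I(R)|$.
Then $H$ is strongly normal.
\end{proposition}

\begin{proof}
Let $I=I(R)$, $s=|R|$, $t=|I|$, and $m=|V(H)\setminus I|$.
Choose non-adjacent $u_1,u_2\in R$ and distinct $v_1,v_2\in I$.
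We use mode II and the following schemes, in which short values are padded with zeros.
\begin{itemize}
\item Let $H_0=H-u_1v_1$, with $a=u_1$ and $b=v_1$.
Split $I\setminus\{v_1\}$ into four parts as evenly as possible.
A position in the $k$th part has values in $\Sigma^6$.
The system of its edge to $a$ says that its value is the $k$th quarter of $x$, where $(x,q)$ is the value of $a$.
\item Let $H_1=H+v_1v_2$.
The positions $u_1,u_2$ have values in $\Sigma^6$, and the positions in $I$ have values in $\Sigma^{12}$.
For $k\in\{1,2\}$ and $v\in I$, the system of $u_kv$ says that the value of $u_k$ is the $k$th half of $q$, where the value of $v$ is $q$ or, for a terminal, $(x,q)$.
\end{itemize}
All other positions have only the value $0$, and all other systems are empty.
Clearly (S) holds.

Suppose $G$ has an induced $H$.
Then it has a set $S$ of $s$ vertices that is not a clique, and an independent set $U$ of $t$ common neighbors of $S$.
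The vertices of $U$ have distinct types.
We will cover all common neighbors of $S$ by $t-1$ cliques, which is a contradiction.

\textbf{Step 1}: most vertices of $U$ have the same label.

At most $3s$ vertices of $U$ share a type with, or are a root of, some vertex of $S$.
Suppose every vertex of $S$ is a root of $z\in U$.
Two non-adjacent vertices of $S$ have distinct types, so these are the types $\tau_a,\tau_b$ in the label of $z$, in some order.
The position of $z$ is adjacent to both terminals, so it lies in $R$.
By Lemma~\ref{lem:label}(iii), there are at most $292s$ such vertices $z$.
Discard all the vertices mentioned so far.

For each remaining $z$, every vertex of $S$ is a root of $z$ or is joined to $z$ by (E2), and the latter occurs at least once.
Let $z,z'$ remain, and let $xz$ and $x'z'$ be edges of kind (E2) with $x,x'\in S$.
If $z$ and $z'$ had different colors, then $x$ would be a root of $z'$ and $x'$ a root of $z$, giving a directed $2$-cycle in $D$.
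So they have the same color, and $xz'$ is of kind (E2).
Hence the remaining vertices have a common label $\ell=(f,h_a,h_b)$; let $\gamma$ and $\kappa$ be as in $f$.
Let $U_1$ consist of those whose position is in $I$.
Then $|U_1|\ge t-296m>0$.
If $\kappa=0$, then the positions of $U_1$ meet all four parts, because $\lfloor(t-1)/4\rfloor\ge296m$.

\textbf{Step 2}: we identify $S$.

A vertex of $S$ of color $\gamma$ has label $\ell$ and a position in $R$.
Any other vertex of $S$ is a root of every vertex of $U_1$.
This forces $\kappa=0$ and makes it an $a$-root; we assign it to $u_1$.
Thus every vertex of $S$ is assigned to an element of $R$.

This assignment is injective.
Indeed, if $\kappa=0$, then $U_1$ determines all four quarters of an $a$-root.
If $\kappa=1$, then $U_1$ determines the values at $u_1$ and $u_2$.
In all other cases the value is $0$.
So we may write $S=\{x_u:u\in R\}$, and these vertices have distinct types.

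\textbf{Step 3}: no edge of $G^*$ joins the type of $x_{u_1}$ to the type of $x_{u_2}$.

If $\kappa=1$, these types are $(f,u_1)$ and $(f,u_2)$, and the claim is clear.
If $\kappa=0$, they are the type $\tau_a$ of $\ell$ and $(f,u_2)$.
Here $\ell$ was assigned to a non-adjacent pair, so $\tau_a\ne\tau_b$, and~\eqref{eq:tag} gives $\theta\in A(\tau_a)$.
A vertex of type $(f,u_2)$ has only $b$-roots, and by~\eqref{eq:tag} their type $\tau$ satisfies $\theta\notin A(\tau)$.
The claim follows.

\textbf{Step 4}: we cover the common neighbors of $S$.

Let $z$ be a common neighbor of $S$.
By Step 3, the edge $zx_{u_2}$ is not of kind (E1).

Suppose it is of kind (E2).
Then $z$ has label $\ell$, and its position $j$ is equal or adjacent to every $u\in R$.
(If $\kappa=0$, we use here that $x_{u_1}$ cannot be a $b$-root of $z$, by Lemma~\ref{lem:label}(ii).)
If $j\in R$, then $j\notin\{u_1,u_2\}$, so $z$ has value $0$ and equals $x_j$, which is absurd.
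So $j\in I$.
Such vertices $z$ have at most $t-1-\kappa$ types, and each type is a clique.

Suppose $z$ is a root of $x_{u_2}$.
If $\kappa=0$, then $z$ is a $b$-root, so it is not adjacent to $x_{u_1}$ by Lemma~\ref{lem:label}(ii).
Hence $\kappa=1$, and for some $\sigma$ the vertex $z$ is a $\sigma$-root of both $x_{u_1}$ and $x_{u_2}$.
Therefore $q^f_\sigma(z)$ is the concatenation of their values.
Two such vertices $z$ are adjacent by (E1) if they have the same $\sigma$, and by Lemma~\ref{lem:label}(ii) otherwise.
This gives one more clique when $\kappa=1$.

Finally, suppose $x_{u_2}$ is a root of $z$.
Each color in $S$ is $\gamma$ or an in-neighbor of $\gamma$, and $D$ has no directed cycle of length at most $3$.
So every vertex of $S$ is a root of $z$.
Their types are distinct, so $R=\{u_1,u_2\}$.
By Step 3, the label of $z$ was assigned to a non-adjacent pair.
The position of $z$ is therefore a common neighbor of $u_1$ and $v_1$ in $H_0$, but there is none.

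In total, $t-1$ cliques suffice.
\end{proof}

\section{A second construction}\label{sec:second}

Suppose a graph $M$ already behaves correctly under all edge deletions and under the addition of edges between two large sets.
We show how to overlap copies of $M$ so that every non-edge is served.

A \emph{separating family} of $M$ is a family $\mathcal S$ of independent sets covering $V(M)$ with the following property: for any distinct non-adjacent $u,v$, there are disjoint $S,S'\in\mathcal S$ with $u\in S$, $v\in S'$, and no edge between $S$ and $S'$.
We say that $S,S'$ \emph{separate} $u,v$.
An \emph{independent cutset} is an independent set whose removal disconnects the graph.

\begin{lemma}\label{lem:overlap}
Let $F$ be a connected induced subgraph of $H$ with at least two vertices and no independent cutset.
There is a constant $c$ for which the following holds.
Let $M$ be a graph with vertex partition $Z\cup W_a\cup W_b$, where $W_a\cup W_b$ is independent and $|W_a|,|W_b|\ge2n$.
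Suppose that
\begin{itemize}
\item[(M1)] $M$ has no induced $F$;
\item[(M2)] if $xy\in E(M)$, or if $x\in W_a$ and $y\in W_b$, then flipping $xy$ in $M[Z\cup\{x,y\}]$ creates an induced $H$;
\item[(M3)] $M$ has a separating family $\mathcal S$ with $c\,|Z|\,|\mathcal S|^{24}\le n$.
\end{itemize}
Then there is an $H$-induced-saturated graph on $n$ vertices.
\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{lem:digraph} with $g=|V(F)|$, and let $d=|V(D)|$ and $c=d(d+60)^{24}$.
Let $\Delta$ be an alphabet of size $(d+60)|\mathcal S|$, and let $Y=V(D)\times\Delta^{24}$.
So each $w\in Y$ has a color and $24$ letters.
By (M3), $|Y\times Z|\le n$.
Let $V$ consist of $Y\times Z$ and enough \emph{spare} vertices to make $|V|=2n$.
Give $(w,z)$ the color of $w$, and give the spare vertices a fixed color.
For each $\sigma$, fix an injection $x\mapsto x^\sigma$ from $V$ to $W_\sigma$.

A \emph{test} is one of the following subsets of $V$, or the complement of one:
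\begin{itemize}
\item the set of vertices of a given color, or the set of spare vertices;
\item $\{(w,z):z\in S\}$, $\{x:x^a\in S\}$, or $\{x:x^b\in S\}$, for some $S\in\mathcal S$;
\item the set of all $(w,z)$ such that $w$ has a given letter in a given place.
\end{itemize}
There are at most $2(d+1+3|\mathcal S|+24|\Delta|)\le|\Delta|^2$ tests, so we can fix a surjection from $\Delta^2$ to the tests.
The letters of $w\in Y$ then encode six \emph{$a$-tests} and six \emph{$b$-tests}.
Let $A_w^\sigma$ be the set of vertices that lie in all six $\sigma$-tests and whose color is an in-neighbor of the color of $w$.

Define a graph $\Gamma^*$ on $V$ as follows.
Join $(w,z)$ to $(w,z')$ if $zz'\in E(M)$.
Join $x$ to $(w,z)$ if $x\in A_w^\sigma$ and $x^\sigma z\in E(M)$ for some $\sigma$.
Call $w$ \emph{good} if $A_w^a$ and $A_w^b$ are disjoint and their union is independent in $\Gamma^*$.

We claim that for any distinct non-adjacent $x,y$, some good $w$ has $x\in A_w^a$ and $y\in A_w^b$.
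Let the color of $w$ be a common out-neighbor of their colors.
We choose $a$-tests containing $x$ and $b$-tests containing $y$, repeating tests if fewer than six are needed.
For each of the two vertices, the first test fixes its color.
The second is the set of spare vertices or a test $\{(w',z):z\in S\}$.
These make each of $A_w^a$ and $A_w^b$ independent.
It remains to make the two sets disjoint, with no edge between them.

\textbf{Case 1}: $x$ and $y$ have the same color.

If exactly one is spare, nothing more is needed.
If both are spare, use sets that separate $x^a,y^a$.
Otherwise, let $x=(w',z')$ and $y=(w'',z'')$.
If $w'\ne w''$, use a place in which their letters differ.
If $w'=w''$, use sets that separate $z',z''$.

\textbf{Case 2}: $x$ and $y$ have different colors.

The two sets are already disjoint.
By symmetry, we may assume that there is an arc from the color of $x$ to that of $y$ and that $y=(w',z)$ is not spare, since otherwise there is no edge between them.
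For each $\sigma$, we exclude the edges arising from $\sigma$.
If $x$ lies outside some $\sigma$-test of $w'$, use the complement of that test for $x$, and use the two letters encoding it for $y$.
Otherwise $x\in A_{w'}^\sigma$, so $x^\sigma z\notin E(M)$, and we use sets that separate $x^\sigma,z$.
This takes at most four more tests for each vertex, and proves the claim.

Let $\Gamma$ be the subgraph of $\Gamma^*$ induced by the vertices $(w,z)$ with $w$ good, together with enough spare vertices to make $|V(\Gamma)|=n$.
For good $w$, the \emph{piece} of $w$ is the subgraph of $\Gamma$ induced by $\{w\}\times Z$ and the vertices of $\Gamma$ in $A_w^a\cup A_w^b$.
The map sending $(w,z)$ to $z$ and $x\in A^\sigma_w$ to $x^\sigma$ identifies the piece with an induced subgraph of $M$ containing $Z$.
Every edge of $\Gamma$ lies in a piece.
By (M2) and the claim, flipping any pair of $\Gamma$ creates an induced $H$.

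Suppose $\Gamma$ has an induced copy $F'$ of $F$.
By the choice of $D$, some color $\gamma$ occurring in $F'$ has no out-neighbor among the colors of $F'$.
A vertex of $F'$ of color $\gamma$ has a neighbor in $F'$, so it is not spare; say it lies in $\{w\}\times Z$.
By the choice of $\gamma$, every edge of $F'$ with an end in $\{w\}\times Z$ lies in the piece of $w$.
Since $A_w^a\cup A_w^b$ is independent and $F$ has no independent cutset, all of $F'$ lies in this piece.
This contradicts (M1).
\end{proof}

\section{Cycles and split graphs}\label{sec:applications}

To \emph{glue} a graph $B$ on an edge $e$ is to add a new copy of $B$ and identify one of its edges with $e$.

\subsection*{Cycles}

\begin{proposition}\label{prop:twinfree}
Let $H$ be a $3$-connected graph with no independent cutset in which no two vertices have the same neighborhood.
Suppose some graph $B$ with at least one edge has no induced $H$, and deleting any edge of $B$ creates one.
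Then $H$ is strongly normal.
\end{proposition}

By Liu's theorem~\cite{Liu}, such a $B$ exists whenever $H$ is not complete, but we will not need this.

\begin{proof}
Let $ab$ be an edge of $H$.
Glue $B$ on every edge of $H-ab$.
In the resulting graph, glue $B$ on every edge not incident with $a$ or $b$, and call the result $X$.
Since $H$ is $3$-connected and neither $H-ab$ nor $B$ has an induced $H$, neither does $X$.

Let $Z=V(X)\setminus\{a,b\}$.
Obtain $M$ by replacing each $\sigma\in\{a,b\}$ with a set $W_\sigma$ of $2n$ vertices having the same neighborhood as $\sigma$.
An induced $H$ in $M$ would use at most one vertex of each $W_\sigma$, so (M1) holds with $F=H$.
Every edge $xy$ of $M$ lies in an induced copy of $B$ inside $Z\cup\{x,y\}$.
For $x\in W_a$ and $y\in W_b$, the set $Z\cup\{x,y\}$ induces $X$.
Hence (M2) holds.

Number the vertices of each $W_\sigma$ in binary.
The singletons of $Z$, together with the subsets of each $W_\sigma$ obtained by fixing one binary digit, form a separating family of size $O(\log n)$.
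As $|Z|$ is constant, (M3) holds for large $n$, and Lemma~\ref{lem:overlap} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Behrens et al.~\cite{BESYY} proved that $C_4$ and the odd cycles of length at least $5$ are strongly normal.
Let $k\ge6$ be even, and let $H=\overline{C_k}$.
Since $C_k$ has no complete bipartite subgraph on four or more vertices, $H$ is $3$-connected.
Its independent sets have at most two vertices, so it has no independent cutset.
No two vertices of $H$ have the same neighborhood.
A $C_k$-induced-saturated graph exists by~\cite{FHHS1} for $k=6$ and by~\cite{Choi} for $k\ge8$, and it is not complete.
Apply Proposition~\ref{prop:twinfree} with its complement as $B$.
\end{proof}

\subsection*{Split graphs}

In the rest of this section, $H$ has a vertex cover $R$ that is a nonempty clique.
Let $I=I(R)$, $s=|R|$, $t=|I|$, and $F=H[R\cup I]$, and assume $t\ge3$.
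We first deal with edge deletions.

\begin{lemma}\label{lem:brick}
There is a graph $B$ with at least one edge and no induced $F$ such that, for every edge $yy'$ and every vertex $w\notin\{y,y'\}$, the graph $B-yy'$ has an induced $H$ avoiding $w$.
\end{lemma}

\begin{proof}
Fix $v_0\in I$, and let $U=V(H)\setminus(R\cup\{v_0\})$.
Start with a bipartite multigraph having four \emph{points} and one \emph{line}, in which each point is joined to the line by $|U|$ edges, marked with the elements of $U$.
Take a finite covering graph of girth at least $8$, which exists because free groups are residually finite.
In this cover, every point has exactly one incidence with each mark.
Call a point \emph{full} on a line if the mark of their incidence is in $I$.
Every line has at least four full points.

The vertices of $B$ are the pairs $(x,u)$ with $x$ a point and $u\in R$.
For each line $\ell$, let $Q_\ell$ consist of the pairs $(x,u)$ such that $x$ is on $\ell$ and $u$ is adjacent in $H$ to the mark of $x\ell$.
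Make each $Q_\ell$ a clique, and add no other edges.

Consider a clique of size $s$.
If it is $\{x\}\times R$, then its common neighbors lie in the $t-1$ cliques $Q_\ell$ with $x$ full on $\ell$.
Otherwise, it has vertices over two points of a line $\ell$, and by the girth condition its common neighbors lie in $Q_\ell$.
So $B$ has no induced $F$.

Let $y,y'\in Q_\ell$.
Choose a full point $x$ on $\ell$ other than the points of $y$, $y'$, and $w$.
On every other line through $x$, choose a full point other than $x$ and the point of $w$, and take a vertex over it.
By the girth condition, these vertices, together with $y$, $y'$, and $\{x\}\times R$, induce $H$ in $B-yy'$.
\end{proof}

We next place copies of $B$ along straight lines in Euclidean space.
Unwanted triangles are excluded by convexity, as in the constructions of Behrend~\cite{Behrend} and of Ruzsa and Szemer\'edi~\cite{RS}.

\begin{proposition}\label{prop:split}
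If $H$ has a vertex cover $R$ that is a nonempty clique, and $|I(R)|\ge3$, then $H$ is strongly normal.
\end{proposition}

\begin{proof}
Suppose $s=1$, so $H$ is $K_{1,t}$ together with isolated vertices.
As in~\cite{BESYY}, we use Cartesian products of cliques.
Take a disjoint union of copies of the $(t-1)$st Cartesian powers of $K_3$ and $K_4$.
Their orders are coprime, so every large order is attained with many components.
Each neighborhood consists of $t-1$ cliques with no edges between them, so there is no induced $K_{1,t}$.
Deleting an edge creates one, centered at a common neighbor of its ends.
Adding an edge $xy$ creates one centered at $x$, because $y$ had at most one neighbor in each maximal clique containing $x$.
Other components supply the isolated vertices.

Now let $s\ge2$.
Then $F$ has no independent cutset, and we construct a graph $M$ for Lemma~\ref{lem:overlap}.
Choose distinct $a,b\in R$, and note that $H-ab$ has no clique of size $s+1$.
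Take $B$ from Lemma~\ref{lem:brick}, with $V(B)=\{0,\ldots,k\}$ and $01\in E(B)$.
Let $X$ be obtained from $H-\{a,b\}$ by gluing $B$ on every edge.

Let $d=150(2k-1)$.
Split the coordinates of $\mathbb Z^d$ into sets of size $150$, named $J_0$ and $J_{\sigma,j}$ for $\sigma\in\{a,b\}$ and $2\le j\le k$.
Let $m$ be least with $m^d\ge2n$.
Let $P=\{k!,2k!,\ldots,mk!\}^d$, and let $P_0$ be the set of vectors in $\{0,\ldots,mk!\}^d$ that vanish on $J_0$.
Let $\rho=(\rho_a,\rho_b)$ range over $\{0,\ldots,d(mk!)^2\}^2$.
A \emph{$\sigma$-link} is a triple $(x,z,\rho)$ such that
\begin{equation}\label{eq:link}
x\in P,\quad z\in P_0,\quad \|z-x\|^2=\rho_\sigma,\quad\text{and}\quad x+j(z-x)\text{ vanishes on }J_{\sigma,j}\text{ for }2\le j\le k.
\end{equation}

Let $W_\sigma=\{\sigma\}\times P$.
The graph $M$ is the union of the independent set $W_a\cup W_b$ and the following graphs.
\begin{itemize}
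\item For each $\rho$ and each $z\in P_0$, take a copy of $X$ on the vertices $(v,\rho,z)$ with $v\in V(X)$.
\item For each edge $\sigma v$ of $H-ab$ and each $\sigma$-link $(x,z,\rho)$, take a copy of $B$ in which vertex $0$ is $(\sigma,x)$, vertex $1$ is $(v,\rho,z)$, and vertex $j\ge2$ is $\bigl((\sigma v,j),\rho,x+j(z-x)\bigr)$.
\end{itemize}
Let $Z=V(M)\setminus(W_a\cup W_b)$.
The first entry of a vertex is its \emph{sort}, and the last is its \emph{vector}.
Vertices of one sort are non-adjacent.
A vertex is \emph{auxiliary} if its sort is not a vertex of $H$.
The copies of $B$ above, including those glued inside the copies of $X$, are the \emph{bricks}.
The sorts show that each brick is an induced subgraph of $M$.
Any two vertices of the brick of a link determine $\sigma v$ and $\rho$, and their vectors determine $x$ and $z$.
Hence every edge of $M$ lies in exactly one brick.

\textbf{Proof of (M1).}
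We claim that every triangle containing an auxiliary vertex lies in a brick.
This is clear for an auxiliary vertex in a copy of $X$.
Otherwise, all three edges lie in bricks of links with the same $\sigma v$ and the same $\rho$.
The vertices correspond to $i<j<l$ in $V(B)$, and their vectors $y_i,y_j,y_l$ satisfy
\[
\|y_j-y_i\|=(j-i)\sqrt{\rho_\sigma},\qquad\|y_l-y_j\|=(l-j)\sqrt{\rho_\sigma},\qquad\|y_l-y_i\|=(l-i)\sqrt{\rho_\sigma}.
\]
Equality in the triangle inequality gives $y_j=y_i+\frac{j-i}{l-i}(y_l-y_i)$.
So the middle vertex belongs to the brick containing the other two, as claimed.

Every clique of size $s+1$ contains an auxiliary vertex, since otherwise its sorts would form such a clique in $H-ab$.
As bricks are edge-disjoint, the claim shows that it lies in one brick.
A copy of $F$ is a union of $t$ such cliques with a common edge, so it too lies in one brick.
Since $B$ has no induced $F$, (M1) holds.

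\textbf{Proof of (M2).}
A brick has at most one vertex outside $Z$, so Lemma~\ref{lem:brick} handles the edges.
Given $x,y\in P$, let $z$ equal $(1-1/j)x$ on $J_{a,j}$, equal $(1-1/j)y$ on $J_{b,j}$, and vanish on $J_0$.
Let $\rho=(\|z-x\|^2,\|z-y\|^2)$.
Then $(x,z,\rho)$ is an $a$-link and $(y,z,\rho)$ is a $b$-link.
So $(a,x)$, $(b,y)$, and the vertices $(v,\rho,z)$ with $v\in V(H)\setminus\{a,b\}$ induce $H-ab$, as required.

\textbf{Proof of (M3).}
Implicit constants depend only on $H$.
There are $O(m^4)$ choices of $\rho$.
All vectors have integer entries of size $O(m)$, and the vector of a vertex of $Z$ vanishes on $150$ coordinates determined by its sort.
Hence $|Z|=O(m^{d-146})$.

The least common multiple of $1,\ldots,r$ grows exponentially in $r$.
So there is $r_0=O(\log m)$ such that any two distinct integers of size $O(m^2)$ differ modulo some $r\le r_0$.
Form the members of $\mathcal S$ by fixing the sort, the entry $\rho$ if there is one, and either one coordinate of the vector or the whole vector modulo some $r\le r_0$.
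These sets are independent and cover $V(M)$, and $|\mathcal S|=O(m^5)$.

Let $u,v$ be distinct and non-adjacent.
If their sorts and entries $\rho$ already exclude an edge, we need only make the two sets disjoint, and one coordinate suffices.
Otherwise, fix these sorts and entries.
Within the copies of $X$, adjacency means that the two vectors are equal.
For vertices corresponding to $i,j$ in the bricks of links, it means that the pair $(x,z)$ interpolated from their vectors $y_i,y_j$ satisfies~\eqref{eq:link}.
In both cases, adjacency is a conjunction of conditions that each involve a single coordinate of the two vectors, and at most one equation $\|y_i-y_j\|^2=(i-j)^2\rho_\sigma$.
One of these fails for $u,v$.
Fixing that coordinate, or the residues modulo a suitable $r\le r_0$, separates $u,v$.

Thus $\mathcal S$ is a separating family with $|Z|\,|\mathcal S|^{24}=O(m^{d-26})=o(n)$.
So (M3) holds for large $n$, and Lemma~\ref{lem:overlap} applies.
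\end{proof}

\section{All large graphs}\label{sec:proof}

The case division below is a coarser analogue of the structure theorem in~\cite{BGJMS}.
We use the Ramsey bound that every graph on at least $4^k$ vertices has a clique or an independent set of size $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=4^{4000}$ and $k_0=4^{2C}$, and let $H$ be a non-trivial graph on at least $k_0$ vertices.
After complementing if necessary, $H$ has a clique $Q$ of size $2C$.
Let $S\subseteq Q$ be a seed of mode I, let $F$ be its closure, and let $R=V(H)\setminus F$.
Then $Q\subseteq F$, and every vertex of $R$ has at most $59$ neighbors in $F$.

\textbf{Case 1}: $|R|<C$.

Every vertex of $S$ has at least $2C-1\ge|R|+60$ neighbors in $F$.
If $F$ is not a clique, then Proposition~\ref{prop:seed} applies.
If $F$ is a clique, then $R$ is a vertex cover of $\overline H$, and $R\ne\emptyset$ because $H$ is not complete.
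In $\overline H$, fewer than $60C$ vertices lie outside $I(R)$, and $|I(R)|\ge k_0-60C\ge1200\cdot60C$.
So Proposition~\ref{prop:split} or Proposition~\ref{prop:cover} applies to $\overline H$, according to whether $R$ is a clique of $\overline H$ or not.

\textbf{Case 2}: $|R|\ge C$.

Choose a clique or independent set $W\subseteq R$ of size $4000$.
At most $59\cdot4000$ vertices of $Q$ have a neighbor in $W$, so some $Q'\subseteq Q$ of size $2000$ has no neighbor in $W$.
In $\overline H$, the set $Q'$ is independent and all edges between $Q'$ and $W$ are present.
If $W$ is a clique of $\overline H$, let $S'=W$.
Otherwise, let $S'$ consist of $Q'$ and $2000$ vertices of $W$.
In both cases $S'$ is a seed of $\overline H$, and its closure $F'$ in $\overline H$ contains $Q'$.
In particular, $F'$ is not a clique of $\overline H$.

In $\overline H$, each vertex of $R$ has at least $2000-59$ neighbors in $Q'$, so $R\subseteq F'$.
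A vertex outside $F'$ therefore lies in $F$ and is adjacent in $H$ to more than half of $R$.
Since $H$ has at most $59|R|$ edges between $F$ and $R$, fewer than $120$ vertices lie outside $F'$.
Every vertex of $S'$ has at least $2000$ neighbors in $\overline H[F']$.
Hence Proposition~\ref{prop:seed} applies to $\overline H$.

In every case, $H$ is strongly normal.
\end{proof}

\end{document}
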